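\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Pd}{\check{\mathbb{P}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\tP}{\widetilde{P}}
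\newcommand{\tJ}{\widetilde{\mathcal{J}}}
\newcommand{\hpd}{\natural}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Gr}{Gr}

\title[Duality between joins and intersections]{A short proof of the categorical duality between joins and intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jiang and Leung proved that homological projective duality (HPD) turns the categorical join of two Lefschetz categories into the fiber product of their duals, whenever the underlying varieties meet in the expected dimension. We give a short proof of this theorem in the same generality. Each category in the statement is described by conditions on direct images, and the equivalences are read off from these conditions. The same description yields the Lefschetz decomposition of the join. We use neither the theorem on HPD with base locus nor a semiorthogonal decomposition of the double universal hyperplane.
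\end{abstract}

\maketitle

\section{Introduction}

A hyperplane contains the span of two linear subspaces exactly when it contains both. For subvarieties $X_1,X_2\subset\PP(V)$, with the join in place of the span, Terracini's lemma gives only an inclusion $(X_1*X_2)^\vee\subset X_1^\vee\cap X_2^\vee$ of projective duals. Jiang and Leung \cite{JL18a} showed that equality is restored in Kuznetsov's \emph{homological projective duality (HPD)} \cite{K07}. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Homological projective duality}
Write $\PP=\PP(V)$ and $\Pd=\PP(V^\vee)$, with hyperplane classes $H$ and $H'$, and let $N$ be the rank of $V$. HPD starts from a morphism $X\to\PP$ and a \emph{Lefschetz category}
\[
\cA=\langle \cA_0,\cA_1(H),\dots,\cA_{m-1}((m-1)H)\rangle\subset D(X).
\]
The dual $\cA^\hpd$ lives on the universal hyperplane $\cH_X\subset X\times\Pd$. It consists of the complexes $M$ such that the direct image of $M(tH')$ on $X$ lies in $\cA_0$ for every $t$. We denote a category defined in this way by $\cA_0[\cH_X]$.

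For two Lefschetz categories $\cA^{(k)}\subset D(X_k)$, the same recipe on $\cH=\cH_{X_1}\times_{\Pd}\cH_{X_2}$ gives the \emph{double HPD category} $\cC=(\cA^{(1)}_0\boxtimes\cA^{(2)}_0)[\cH]$ of \cite{JL18a}.

\subsection{Categorical joins}
Kuznetsov and Perry \cite{KP21} attach to $\cA^{(1)}$ and $\cA^{(2)}$ a Lefschetz category $\cJ\subset D(P)$ over $\PP(V\oplus V)$, where $P$ is a $\PP^1$-bundle over $Y=X_1\times X_2$. Projection from the diagonal gives a rational map $P\dashrightarrow\PP$, which is resolved by a blow-up $\beta\colon\tP\to P$ with center $X_1\times_\PP X_2$. The \emph{categorical join} $\cA^{(1)}\star\cA^{(2)}$ of \cite{JL18a} is a component of the base change of $\cJ$ to $\tP$; see \S\ref{sec:catjoin}.

\begin{mainthm}[{\cite[Thm.~4.1]{JL18a}; see Thm.~\ref{thm:main}}]
If $X_1\times_\PP X_2$ has the expected dimension, then, as Lefschetz categories over $\Pd$,
\[
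(\cA^{(1)}\star\cA^{(2)})^\hpd\;\simeq\;\cC\;\simeq\;\cA^{(1),\hpd}\boxtimes_{\Pd}\cA^{(2),\hpd}.
\]
\end{mainthm}

The proof in \cite{JL18a} has four ingredients:
\begin{enumerate}
\item the Lefschetz decomposition of $\cJ$, taken from \cite[Thm.~3.21]{KP21};
\item the Lefschetz structure and the HPD theorem for refined blow-ups, taken from the companion paper \cite[Lem.~4.1, Prop.~4.4, Thm.~4.5]{JL18b};
\item Orlov's form of the Cayley trick \cite[Prop.~2.10]{O06};
\item a semiorthogonal decomposition on $\cH$ \cite[Lem.~2.15, App.~A]{JL18a}, which is compared with a second one coming from $\cH_{X_1}$ and $\cH_{X_2}$.
\end{enumerate}
Ingredient (2) extends a theorem of Carocci and Tur\v{c}inovi\'c \cite{CT15}, who treat the case in which no refinement is needed by a series of mutations. The corresponding case of the main theorem is also obtained in \cite[App.~B]{KP21}, from the main result of that paper. We know of no other proof of the general case.

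\subsection{Strategy of proof}
We use the commutative diagram
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
\cH_{\tP}\ar{r}{\alpha}\ar{d}[swap]{\pi} & \cH_P\ar{r}{\gamma}\ar{d}[swap]{\pi} & Y\times\Pd\ar{d}[swap]{\pi} & \cH\ar[hook']{l}[swap]{\delta}\\
\tP\ar{r}{\beta} & P\ar{r}{p} & Y,
\end{tikzcd}
\end{equation}
in which $\beta$, $\alpha$, $\gamma$ are blow-ups with centers of codimension $N$, $N-1$, $2$. Let $E$ be the exceptional divisor of $\beta$. The new point is that the Lefschetz center $\cR_0$ of the join $\cR$ has a direct description: it consists of those $F\in\cR$ for which the maps
\[
\beta_*F(E)\to\beta_*F(2E)\to\dots\to\beta_*F((N-1)E)
\]
are isomorphisms between objects of the center $\cJ_0$ of $\cJ$. This chain has $N-1$ terms, which is the codimension of the center of $\alpha$. On $\cH_{\tP}$ the condition therefore says that $M(E)$ is a pullback along $\alpha$. Moreover, the requirement of lying in $\cR$ becomes automatic there, so the refinement costs nothing. This gives the first of the three steps
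\[
\cR_0[\cH_{\tP}]\;\simeq\;\cJ_0[\cH_P]\;\simeq\;\cC\;=\;\cA^{(1),\hpd}\boxtimes_{\Pd}\cA^{(2),\hpd}.
\]
The second is the blow-up formula for $\gamma$. The third follows by unwinding the definitions, so ingredient (4) disappears. The same chain of maps gives one criterion, \eqref{eq:criterion}, which proves both semiorthogonality and generation for the Lefschetz decomposition of $\cR$. Together with the first step, this replaces ingredient (2).

The geometry is not new. The description of $\alpha$ as a blow-up is from \cite{CT15}, and the use of $\gamma$, hence the idea of our second step, is from \cite{JL18a}. Characterizing a component by its direct image goes back to \cite{K07}. We include a proof of ingredient (1), which condenses the argument of \cite{KP21}.

From the literature we take only Orlov's projective bundle and blow-up formulas, base change for admissible subcategories, and the fact that an HPD category is again a Lefschetz category. The last one serves only to give the statement its meaning (Rmk.~\ref{rmk:lef}).

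\subsection{Conventions}
We work in the setting of \cite{JL18a}. The base $B$ is a smooth quasi-projective scheme over a field of characteristic zero, and $V$ is a vector bundle of rank $N\ge2$ on $B$. Schemes are projective over $B$, and products are taken over $B$. Projective bundles parametrize lines. We write $D(X)$ for the bounded derived category of coherent sheaves. Functors are derived, and pullbacks of vector bundles are often omitted from the notation. Subcategories are strictly full, thick and $B$-linear, and ``generated'' is meant in this sense.

\section{Preliminaries}

\subsection{Generalities}\label{sec:gen}
A subcategory is \emph{admissible} if its inclusion has both adjoints. A fully faithful functor with both adjoints preserves admissibility, and a semiorthogonal sequence of admissible subcategories generates an admissible subcategory \cite{BK}. Hence such a sequence in a category $\cM$ is a semiorthogonal decomposition as soon as its right orthogonal in $\cM$ vanishes. Since $X_1\times_\PP X_2$ and $\tP$ may be singular, we record a standard consequence of Serre duality.

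\begin{lemma}\label{lem:adm}
Let $T$ be Gorenstein, and let $\cS\subset\cM$ be admissible subcategories of $D(T)$ with $\cS\subset\Perf(T)$. Then $\cN=\cM\cap\cS^\perp$ is admissible.
\end{lemma}
\begin{proof}
It is left admissible because $\cM=\langle\cN,\cS\rangle$. Duality for $T\to B$ gives $\cS^\perp={}^\perp(\cS\otimes\omega_{T/B})$, so $\cS^\perp$ is right admissible. Then so is $\cN$, because $\cS^\perp=\langle\cM^\perp,\cN\rangle$.
\end{proof}

\subsection{Base change}\label{sec:bc}
Let $X\to S$ and $T\to S$ be Tor-independent. The \emph{base change} of an $S$-linear subcategory $\cS\subset D(X)$ is
\begin{equation}\label{eq:bc}
\cS_T=\{C\in D(X\times_ST)\mid \mathrm{pr}_{X*}(C\otimes G)\in\cS\ \text{ for all }G\in\Perf(T)\}.
\end{equation}
It is enough to let $G$ run through generators of $\Perf(T)$. If $\cT\subset D(T)$ is also $S$-linear, one sets $\cS\boxtimes_S\cT=\cS_T\cap\cT_X$, and omits $S$ when $S=B$.

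We use two facts from \cite[\S5]{K11}. If $X$ is smooth and $\cS$ is admissible, then $\cS_T$ is admissible. If $X,T$ are smooth over $B$ and $\cS,\cT$ are admissible, then $\cS\boxtimes\cT$ is admissible and is generated by exterior products of objects, and semiorthogonal decompositions of the factors induce one of $\cS\boxtimes\cT$.

\subsection{Projective bundles and blow-ups}\label{sec:bl}
Let $W$ be a vector bundle of rank $r\ge1$ on $S$. By \cite{O92}, pullback embeds $D(S)$ in $D(\PP_S(W))$, and $D(\PP_S(W))=\langle D(S),\dots,D(S)(r-1)\rangle$.

\begin{lemma}\label{lem:koszul}
Let $T\subset\PP_S(W)$ be closed, with projection $a\colon T\to S$, and let $F\in D(T)$. Let $\cS\subset D(S)$ be stable under tensoring with the exterior powers of $W$ and $W^\vee$. If $a_*(F(k))\in\cS$ for $r$ consecutive integers $k$, then this holds for all $k$. If moreover $\cS=0$, then $F=0$.
\end{lemma}
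\begin{proof}
Tensor the twists of $F$ with the exact complex $0\to\Lambda^rW^\vee(-r)\to\dots\to W^\vee(-1)\to\sO\to0$, and use induction on $k$ in both directions. The last claim holds because $\sO(1)$ is relatively ample.
\end{proof}

Now let $S$ be Gorenstein, $L$ a line bundle, and $s$ a regular section of $W\otimes L$, with zero locus $i\colon Z\hookrightarrow S$ (possibly empty). The blow-up $\beta\colon\widetilde S\to S$ along $Z$ is the subscheme of $\PP_S(W)$ on which $s$ lies in $\sO(-1)\otimes L$. There $s$ cuts out the exceptional divisor $E$, so $\sO(E)=\sO(-1)\otimes L$. Let $j\colon E\hookrightarrow\widetilde S$ and $q\colon E\to Z$ be the natural maps, and put
\[
\Psi=\Psi_\beta=j_*q^*,\qquad \beta_kF=\beta_*(F(kE))\quad(k\in\ZZ).
\]
Both $\beta^*$ and $\Psi$ have left and right adjoints, and the right adjoint of $\Psi$ is $\Psi^!F=q_*j^*(F(E))[-1]$. The sequence $0\to\sO\to\sO(E)\to\sO_E(E)\to0$ gives exact triangles
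\begin{equation}\label{eq:triangle}
i_*\Psi^!(F(kE))\to\beta_kF\to\beta_{k+1}F.
\end{equation}

\begin{theorem}[{\cite{O92}; for singular centers \cite[Thm.~6.9, Cor.~6.10]{BS20}}]\label{thm:orlov}
The functor $\beta^*$ is fully faithful, and so is $\Psi$ if $r\ge2$. There is a semiorthogonal decomposition, with $r-1$ copies of $D(Z)$,
\[
D(\widetilde S)=\langle\beta^*D(S),\ \Psi D(Z),\ \Psi D(Z)(-E),\ \dots,\ \Psi D(Z)((2-r)E)\rangle .
\]
\end{theorem}

The references place the copies of $D(Z)$ on the left; the two forms are exchanged by the derived dual $(-)^\vee$. We use the theorem as follows.

\begin{lemma}\label{lem:chain}
Let $F\in D(\widetilde S)$.
\begin{enumerate}
\item $F\in\beta^*D(S)$ if and only if the maps $\beta_0F\to\dots\to\beta_{r-1}F$ are isomorphisms.
\item Let $r\ge2$, $\cS\subset D(S)$ and $\cT\subset D(Z)$. Then $F\in\langle\beta^*\cS,\Psi\cT\rangle$ if and only if the maps $\beta_1F\to\dots\to\beta_{r-1}F$ are isomorphisms, $\beta_1F\in\cS$, and $\Psi^!F\in\cT$.
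\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:triangle}, $\beta_kF\to\beta_{k+1}F$ is an isomorphism if and only if $F$ is right orthogonal to $\Psi D(Z)(-kE)$. With Thm.~\ref{thm:orlov} this proves (1). It also shows that the first condition in (2) is equivalent to the existence of a triangle $\Psi C\to F\to\beta^*G$. In such a triangle $C=\Psi^!F$. Also $G=\beta_1F$, because $\beta_1\beta^*G=G$ by (1) and $\beta_1\Psi C=i_*(C\otimes q_*\sO_E(E))=0$.
\end{proof}

\subsection{Lefschetz categories}\label{sec:lef}
An admissible $\PP$-linear subcategory $\cA\subset D(X)$ is a \emph{Lefschetz category} with \emph{center} $\cA_0$ if it has a right and a left Lefschetz decomposition
\[
\cA=\langle\cA_0,\cA_1(H),\dots,\cA_{m-1}((m-1)H)\rangle=\langle\cA_{1-m}((1-m)H),\dots,\cA_{-1}(-H),\cA_0\rangle,
\]
where $\cA_0\supset\cA_1\supset\cdots$ and $\cA_0\supset\cA_{-1}\supset\cdots$ are admissible. We put $\cA_i=0$ for $|i|\ge m$. As in \cite{JL18a}, we require $\cA$ to be \emph{moderate}, that is, $m<N$. The \emph{primitive components} are $\mathfrak a_i=\cA_i\cap\cA_{i+1}^\perp$ for $i\ge0$. They are admissible if $X$ is smooth, by Lem.~\ref{lem:adm}. For $a\le b$ put
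\[
\cA_{[a,b]}=\langle\cA_0(aH),\cA_1((a+1)H),\dots,\cA_{b-a}(bH)\rangle .
\]
This is the right orthogonal in $\cA$ of the categories $\cA_i((a+i)H)$ with $i>b-a$. It contains $\cA_0(tH)$ for $a\le t\le b$, since then $1\le a+i-t\le i$. So $\cA_{[a,b]}$ \emph{is generated by the twists $\cA_0(tH)$ with $a\le t\le b$}. In particular it grows with the interval.

\subsection{Homological projective duality}\label{sec:hpd}
Let $T\subset S\times\Pd$ be closed, with projection $\pi\colon T\to S$. For $M\in D(T)$ and $\cS\subset D(S)$ put
\[
\pi_tM=\pi_*(M(tH')),\qquad \cS[T]=\{M\in D(T)\mid\pi_tM\in\cS\ \text{ for all }t\in\ZZ\}.
\]
The functors $\pi_t$ jointly detect zero objects, hence also isomorphisms. The bundles $\sO(tH')$ generate $D(\Pd)$. So $\cS[T]$ is $\Pd$-linear, and by \eqref{eq:bc} it consists of the objects whose direct image on $S\times\Pd$ lies in $\cS\boxtimes D(\Pd)$.

Let $\xi\colon V\otimes\sO\to\sO(H')$ be the tautological form on $\Pd$. For $X\to\PP$, the \emph{universal hyperplane} $\cH_X\subset X\times\Pd$ is the locus where $\xi$ vanishes on $\sO(-H)$. It is a projective bundle over $X$ with relative hyperplane class $H'$.

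\begin{definition}\label{def:hpd}
The \emph{HPD category} of $\cA\subset D(X)$ is $\cA^\hpd=\cA_0[\cH_X]$. The \emph{double HPD category} of $\cA^{(1)}\subset D(X_1)$ and $\cA^{(2)}\subset D(X_2)$ is
\[
\cC=(\cA^{(1)}_0\boxtimes\cA^{(2)}_0)[\cH],\qquad\text{where }\ \cH=\cH_{X_1}\times_{\Pd}\cH_{X_2}\subset X_1\times X_2\times\Pd .
\]
\end{definition}

These are \cite[Def.~2.9, Def.~2.13]{JL18a}. There the objects must also lie in the base change of $\cA$, respectively $\cA^{(1)}\boxtimes\cA^{(2)}$. This is automatic: these categories are linear over $\PP$, respectively $\PP\times\PP$, so in \eqref{eq:bc} it suffices to take $G=\sO(tH')$.

If the primitive components of $\cA$ are admissible, then $\cA^\hpd$ is a Lefschetz category over $\Pd$, whose center is the image of $\cA_0$ under the left adjoint of $\pi_0\colon\cA^\hpd\to\cA$; see \cite{K07} and \cite[Thm.~8.7]{P19}.

\section{Categorical joins}

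From now on $X_1,X_2$ are smooth over $B$, with morphisms to $\PP$, and $\cA^{(k)}\subset D(X_k)$ are Lefschetz categories. We assume that $X_1\times_\PP X_2$ has the expected dimension. This means that it is empty or of pure codimension $N-1$ in $Y=X_1\times X_2$.

\subsection{Geometry of joins}
Let $H_k$ be the pullback of $H$ to $X_k$. Put
\[
U=\sO(-H_1)\oplus\sO(-H_2),\qquad p\colon P=\PP_Y(U)\to Y,\qquad\sO(h)=\sO_P(1).
\]
The summand $\sO(-H_k)$ defines a section $\varepsilon_k\colon Y\to P$ with $\varepsilon_k^*h=H_k$. The images of $\varepsilon_1$ and $\varepsilon_2$ are divisors of class $h-H_2$ and $h-H_1$ respectively. The inclusion $U\subset(V\oplus V)\otimes\sO$ defines a morphism $P\to\PP(V\oplus V)$ with hyperplane class $h$.

Let $\sigma\colon U\to V\otimes\sO$ be the map $(v_1,v_2)\mapsto v_1-v_2$, and let $s\in\Gamma(P,V\otimes\sO(h))$ be its restriction to $\sO(-h)$. The zero locus $i\colon Z\hookrightarrow P$ of $s$ is the preimage of the diagonal $\PP(\Delta_V)\subset\PP(V\oplus V)$, and $p$ identifies it with $X_1\times_\PP X_2$. It has codimension $N$, so $s$ is regular. Let $\beta\colon\tP\to P$ be the blow-up along $Z$. By \S\ref{sec:bl}, $\tP\subset P\times\PP$ and
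\[
E=h-H.
\]
The morphism $\tP\to\PP$ resolves the projection from $\PP(\Delta_V)$. Let $\cH_{\tP}$ be its universal hyperplane, and let $\cH_P\subset P\times\Pd$ be the zero locus of $\xi(s)$. We obtain diagram \eqref{eq:diagram}.

\begin{lemma}\label{lem:geom}
The maps $\gamma$ and $\alpha$ are blow-ups of the kind considered in \S\ref{sec:bl}:
\begin{enumerate}
\item $\gamma$ has $W=U$, center $\cH$, and exceptional divisor of class $H_1+H_2+H'-h$;
\item $\alpha$ has $W=\ker\xi$, of rank $N-1$, center $Z\times\Pd$, and exceptional divisor the pullback of $E$.
\end{enumerate}
Moreover, $\cH_{X_1}$ and $\cH_{X_2}$ are Tor-independent over $\Pd$.
\end{lemma}
\begin{proof}
(1) The scheme $\cH$ is the zero locus of the section $\xi\sigma$ of $U^\vee(H')=U(H_1+H_2+H')$. Its fibers over $Y$ are linear subspaces, of codimension $1$ over $X_1\times_\PP X_2$ and of codimension $2$ elsewhere. As $N\ge2$, the section is regular. Its two components are the equations of $\cH_{X_1}$ and $\cH_{X_2}$, which gives the Tor-independence. Under the identification $U^\vee=U\otimes\det U^\vee$, a linear form lies in a line if and only if it vanishes on that line. So the blow-up is $\cH_P$.

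(2) On $\cH_P$ the section $s$ takes values in $(\ker\xi)(h)$. Locally $\xi(s)$ is one of the $N$ components of $s$, so the other $N-1$ define a regular section on $\cH_P$. Both the blow-up and $\cH_{\tP}$ are the subscheme of $P\times\PP\times\Pd$ on which $\sO(-H)\subset\ker\xi$ and $s$ lies in $\sO(h-H)$. The exceptional divisor is again cut out by $s$.
\end{proof}

\subsection{Categorical joins}\label{sec:catjoin}
Write $\cA=\cA^{(1)}\boxtimes\cA^{(2)}$. The \emph{categorical ruled join} is
\[
\cJ=\{C\in\langle p^*\cA,p^*\cA(h)\rangle\mid\varepsilon_1^*C\in\cA^{(1)}\boxtimes\cA^{(2)}_0,\ \ \varepsilon_2^*C\in\cA^{(1)}_0\boxtimes\cA^{(2)}\}.
\]
It is stable under twisting by $\pm h$, hence $\PP(V\oplus V)$-linear. For $n\ge0$, let $\cJ_n\subset\cJ$ be generated by the categories $p^*(\cA^{(1)}_a\boxtimes\cA^{(2)}_b)$ with $a,b\ge0$ and $a+b\ge n-1$. It is admissible, since it has a semiorthogonal decomposition into the corresponding $p^*(\mathfrak a^{(1)}_a\boxtimes\mathfrak a^{(2)}_b)$. We have $\cJ_0=p^*(\cA^{(1)}_0\boxtimes\cA^{(2)}_0)$, and $\cJ_n=0$ for large $n$.

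\begin{lemma}[{cf.\ \cite[Thm.~3.21]{KP21}}]\label{lem:J}
There is a semiorthogonal decomposition $\cJ=\langle\cJ_0,\cJ_1(h),\cJ_2(2h),\dots\rangle$.
\end{lemma}
\begin{proof}
Let $A_1\in\cA^{(1)}_a$ and $A_2\in\cA^{(2)}_b$, with $a,b\ge0$. For $t\ge1$ we have
\[
p_*\sO(-th)=\bigoplus_{t_1+t_2=t,\ t_1,t_2\ge1}\sO(-t_1H_1-t_2H_2)[-1].
\]
If $t\le a+b+1$, then each summand has $t_1\le a$ or $t_2\le b$, so $A_1(t_1H_1)\boxtimes A_2(t_2H_2)$ is left orthogonal to $\cA^{(1)}_0\boxtimes\cA^{(2)}_0$. Hence $p^*(A_1\boxtimes A_2)(th)$ is left orthogonal to $\cJ_0$. As the $\cJ_n$ decrease, this proves semiorthogonality.

For $C\in\cJ$, $0\le x\le a$, $0\le y\le b$ and $t\in\ZZ$, put
\[
e(x,y,t)=\Hom^\bullet\big(p^*(A_1(xH_1)\boxtimes A_2(yH_2))(th),\,C\big).
\]
If $y\ge1$, the first argument is left orthogonal to $\varepsilon_{1*}\varepsilon_1^*C$, by the definition of $\cJ$. The triangle $C(H_2-h)\to C\to\varepsilon_{1*}\varepsilon_1^*C$ then gives $e(x,y,t)\simeq e(x,y-1,t+1)$. The same holds for $x$, so $e(a,b,t)\simeq e(0,0,a+b+t)$. If $C$ is right orthogonal to every $\cJ_n(nh)$, the last group vanishes for $t=0,1$. Thus $C$ is right orthogonal to generators of $\langle p^*\cA,p^*\cA(h)\rangle$, and $C=0$.
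\end{proof}

We define $\cJ_{[a,b]}$ as in \S\ref{sec:lef}, using the class $h$. Let $\tJ\subset D(\tP)$ be the base change of $\cJ$ to the blow-up of $\PP(V\oplus V)$ along $\PP(\Delta_V)$. That blow-up is a projective bundle over $\PP$, so its derived category is generated by the bundles $\sO(th-kH)$. Hence $F\in\tJ$ if and only if $\beta_*(F(-kH))\in\cJ$ for all $k$.

\begin{definition}[{\cite[Def.~3.4]{JL18a}}]
The \emph{categorical join} $\cR=\cA^{(1)}\star\cA^{(2)}$ is the right orthogonal in $\tJ$ of the categories $\beta^*\cJ_n\otimes\sO((n+1-N)h+kH)$, for $n\ge N-1$ and $k\in\ZZ$.
\end{definition}

By adjunction and Lem.~\ref{lem:J},
\begin{equation}\label{eq:R}
\cR=\{F\in D(\tP)\mid\beta_*(F(-kH))\in\cJ_{[1-N,-1]}\ \text{ for all }k\in\ZZ\}.
\end{equation}
Since $E=h-H$, the condition can also be written as $\beta_kF\in\cJ_{[k+1-N,\,k-1]}$. For $0\le n\le N-2$ put
\begin{equation}\label{eq:Rn}
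\cR_n=\{F\in\cR\mid\beta_1F\to\dots\to\beta_{N-1}F\ \text{ are isomorphisms, and }\ \beta_1F\in\cJ_n\}.
\end{equation}
Finally, as in \cite[Prop.~3.5]{JL18a}, let $\cE=\{C\in D(Z)\mid i_*C\in\cJ_{[1-N,0]}\}$.

\begin{proposition}\label{prop:R}
\leavevmode
\begin{enumerate}
\item For $0\le n\le N-2$, the category $\cB_n=\langle\beta^*\cJ_n,\Psi\cE\rangle$ equals $\langle\cR_n,\beta^*\cJ_{N-1}\rangle$.
\item The join $\cR$ is a Lefschetz category over $\PP$ with admissible primitive components, and
\[
\cR=\langle\cR_0,\cR_1(H),\dots,\cR_{N-2}((N-2)H)\rangle .
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Suppose that $\beta_1F\to\dots\to\beta_{N-1}F$ are isomorphisms and $\beta_1F\in\cJ_n$. Objects of $\cR_n$ have this property, and by Lem.~\ref{lem:chain}(2) so do objects of $\cB_n$. For such $F$, that lemma and \eqref{eq:triangle} give
\[
F\in\cB_n\iff\Psi^!F\in\cE\iff\beta_0F\in\cJ_{[1-N,0]}=\langle\cJ_{[1-N,-1]},\cJ_{N-1}\rangle .
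\]
The condition in \eqref{eq:R} holds for $1\le k\le N-1$. So by Lem.~\ref{lem:koszul}, $F\in\cR$ if and only if $\beta_0F\in\cJ_{[1-N,-1]}$. Therefore $\cR_n$ is the right orthogonal in $\cB_n$ of the admissible subcategory $\beta^*\cJ_{N-1}$.

(2) The $\cR_n$ and the primitive components are admissible. This is a routine consequence of (1) and Lem.~\ref{lem:adm}; see App.~\ref{app:adm}. We claim that for $F\in\cR$ and $0\le n\le N-2$,
\begin{equation}\label{eq:criterion}
F\in\cR_n(nH)^\perp\iff\beta_nF\in\cJ_n(nh)^\perp\ \text{ and }\ \beta_nF\to\beta_{n+1}F\ \text{ is an isomorphism.}
\end{equation}
Put $G=F(-nH)\in\cR$, so that $\beta_kG=(\beta_{n+k}F)(-nh)$. Since $G$ is right orthogonal to $\beta^*\cJ_{N-1}$, part (1) turns the left side into $G\in\cB_n^\perp$. This means $\beta_0G\in\cJ_n^\perp$ and $\Psi^!G\in\cE^\perp$. But $\beta_0G$ and $\beta_1G$ both lie in $\cJ_{[1-N,0]}$ by \eqref{eq:R}, so $\Psi^!G\in\cE$ by \eqref{eq:triangle}. The second condition thus says that $\Psi^!G=0$, that is, $\beta_0G\to\beta_1G$ is an isomorphism. This proves \eqref{eq:criterion}.

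Every $F\in\cR_0$ satisfies the right side of \eqref{eq:criterion} for $1\le n\le N-2$. As the $\cR_n$ decrease, this gives semiorthogonality. Now let $F\in\cR$ satisfy it for all $0\le n\le N-2$. Then $\beta_0F\simeq\dots\simeq\beta_{N-1}F$, and this object is right orthogonal to $\cJ_{[0,N-2]}$. It also lies in $\cJ_{[0,N-2]}$, by \eqref{eq:R} with $k=N-1$. So it vanishes, and $F=0$ by Lem.~\ref{lem:koszul}. This gives the displayed decomposition. The left Lefschetz decomposition follows by duality; see App.~\ref{app:left}.
\end{proof}

\begin{remark}\label{rmk:center}
Part (1) identifies our Lefschetz structure with that of \cite[Prop.~3.5]{JL18a}. There the components are written as $\langle\beta^*\cJ_n',\Psi\cE\rangle$, with $\cJ_n'=\cJ_n\cap\cJ_{N-1}^\perp$. If $\cJ_{N-1}=0$, this is $\cB_n=\cR_n$. In general that formula has to be read after projecting to $\cR$, because $\Psi\cE$ need not lie in $\cR$. For instance, for two translates of $\Gr(2,5)\subset\PP^9$ one has $\sO_{\tP}\in\beta^*\cJ_{N-1}$ and $\sO_E\in\Psi\cE$. By (1), the projection, left adjoint to $\cR\subset\tJ$, fixes $\beta^*\cJ_n'$ and is fully faithful on $\Psi\cE$, and the two images generate $\cR_n$.
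\end{remark}

\section{Main result}

We keep the assumptions of the previous section. In particular $X_1\times_\PP X_2$ may be singular, and the sum of the lengths of $\cA^{(1)}$ and $\cA^{(2)}$ may be $N$ or more.

\begin{theorem}[Main theorem]\label{thm:main}
There are $\Pd$-linear equivalences of Lefschetz categories
\[
(\cA^{(1)}\star\cA^{(2)})^\hpd\;\simeq\;\cC\;\simeq\;\cA^{(1),\hpd}\boxtimes_{\Pd}\cA^{(2),\hpd}.
\]
The first sends $C\in\cC$ to $(\alpha^*\Psi_\gamma C)(-E)$. The second is an equality of subcategories of $D(\cH)$.
\end{theorem}

\begin{remark}\label{rmk:lef}
The left side is a Lefschetz category by Prop.~\ref{prop:R} and \S\ref{sec:hpd}. As in \cite{JL18a}, the other two categories receive their Lefschetz structure through the equivalences.
\end{remark}

\begin{proof}[Proof of Thm.~\ref{thm:main}]
By definition, $(\cA^{(1)}\star\cA^{(2)})^\hpd=\cR_0[\cH_{\tP}]$.

\medskip\noindent\emph{Step 1. The functor $G\mapsto(\alpha^*G)(-E)$ is an equivalence $\cJ_0[\cH_P]\simeq\cR_0[\cH_{\tP}]$.}
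By \eqref{eq:diagram} and the projection formula, $\beta_k\pi_t=\pi_t\alpha_k$, compatibly with the maps from $k$ to $k+1$. So by \eqref{eq:R} and \eqref{eq:Rn}, an object $M\in D(\cH_{\tP})$ lies in $\cR_0[\cH_{\tP}]$ if and only if
\begin{enumerate}
\item[(a)] the maps $\alpha_1M\to\dots\to\alpha_{N-1}M$ are isomorphisms;
\item[(b)] $\alpha_1M\in\cJ_0[\cH_P]$;
\item[(c)] $\alpha_*(M(-kH))\in\cJ_{[1-N,-1]}[\cH_P]$ for all $k\in\ZZ$.
\end{enumerate}
Condition (c) follows from (a) and (b). Indeed, it holds for $1\le k\le N-1$, because $\alpha_*(M(-kH))=(\alpha_kM)(-kh)$ and $\cJ_0(-kh)\subset\cJ_{[1-N,-1]}$. These $N-1$ values suffice by Lem.~\ref{lem:koszul}, since $\cH_{\tP}\subset\PP_{\cH_P}(\ker\xi)$, and $\ker\xi$ has rank $N-1$ and is pulled back from $\Pd$.

By Lem.~\ref{lem:chain}(1) for $\alpha$, condition (a) says that $M(E)\simeq\alpha^*G$ for some $G$. Then $G\simeq\alpha_1M$, so (b) says that $G\in\cJ_0[\cH_P]$. As $\alpha^*$ is fully faithful, the claim follows.

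\medskip\noindent\emph{Step 2. The functor $\Psi_\gamma$ is an equivalence $\cC\simeq\cJ_0[\cH_P]$.}
An object $F\in D(P)$ lies in $\cJ_0$ if and only if $p_*(F(-h))=0$ and $p_*F\in\cA^{(1)}_0\boxtimes\cA^{(2)}_0$. Since $p_*\pi_t=\pi_t\gamma_*$, an object $G\in D(\cH_P)$ lies in $\cJ_0[\cH_P]$ if and only if
\[
\gamma_*(G(-h))=0\qquad\text{and}\qquad\pi_t\gamma_*G\in\cA^{(1)}_0\boxtimes\cA^{(2)}_0\ \text{ for all }t.
\]
By Lem.~\ref{lem:geom}(1), the first condition is $\gamma_1G=0$. By Lem.~\ref{lem:chain}(2) with $r=2$ and $\cS=0$, it says that $G\simeq\Psi_\gamma C$ for some $C\in D(\cH)$. Then $\gamma_*G\simeq\delta_*C$, so the second condition says that $C\in\cC$. As $\Psi_\gamma$ is fully faithful, the claim follows.

\medskip\noindent\emph{Step 3. We have $\cC=\cA^{(1),\hpd}\boxtimes_{\Pd}\cA^{(2),\hpd}$.}
The right side is the intersection of the base changes $(\cA^{(1),\hpd})_{\cH_{X_2}}$ and $(\cA^{(2),\hpd})_{\cH_{X_1}}$. By \eqref{eq:bc} and Def.~\ref{def:hpd}, $C\in D(\cH)$ lies in the first one if and only if the direct image of $C\otimes G(tH')$ on $X_1$ lies in $\cA^{(1)}_0$, for all $G\in\Perf(\cH_{X_2})$ and all $t$. By the projective bundle formula for $\cH_{X_2}\to X_2$, it suffices to take $G\in D(X_2)$. The condition then reads
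\[
\pi_tC\in\cA^{(1)}_0\boxtimes D(X_2)\quad\text{for all }t.
\]
Likewise, $C$ lies in the second base change if and only if $\pi_tC\in D(X_1)\boxtimes\cA^{(2)}_0$ for all $t$. The two conditions together define $\cC$.

\medskip
The functors in Steps 1 and 2 are composed of a twist and of pullbacks and direct images along morphisms over $\Pd$, so they are $\Pd$-linear.
\end{proof}

\appendix

\section{Admissibility of the components}\label{app:adm}

We use only part (1) of Prop.~\ref{prop:R}. The category $\cJ_Z=\{C\in D(Z)\mid i_*C\in\cJ\}$ is the base change of $\cJ$ to $\PP(\Delta_V)$, so it is admissible. By adjunction, $\cE$ is the right orthogonal in $\cJ_Z$ of the categories
\[
\cS_n=i^*\big(\cJ_n((n+1-N)h)\big),\qquad n\ge N.
\]
We apply the usual argument for linear sections \cite{K07}. By the Koszul resolution, the cone of $G\to i_*i^*G$ is built from shifts of $G(-lh)\otimes\Lambda^lV^\vee$ with $1\le l\le N$. In particular $\cS_n\subset\cJ_Z$. For $n\ge n'\ge N$ and such $l$ we have $1\le n-n'+l\le n$, so $\Hom(\cJ_n(nh),\cJ_{n'}((n'-l)h))=0$. Hence $i^*$ is fully faithful on each $\cJ_n((n+1-N)h)$ with $n\ge N$, and the $\cS_n$ are semiorthogonal. Since $i^*$ has both adjoints, they generate an admissible subcategory, and it consists of perfect complexes. So $\cE$ is admissible by Lem.~\ref{lem:adm}.

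It follows that $\cB_n$ is admissible, and then so is $\cR_n=\cB_n\cap(\beta^*\cJ_{N-1})^\perp$, again by Lem.~\ref{lem:adm}. For $n\le N-3$ let $\mathfrak j_n=\cJ_n\cap\cJ_{n+1}^\perp$. Then $\cB_n=\langle\beta^*\mathfrak j_n,\cB_{n+1}\rangle$, so $\cR_n=\langle\beta^*\mathfrak j_n,\cR_{n+1}\rangle$. The primitive components of $\cR$ are therefore $\beta^*\mathfrak j_0,\dots,\beta^*\mathfrak j_{N-3}$ and $\cR_{N-2}$, all of which are admissible.

\section{The left Lefschetz decomposition}\label{app:left}

The derived duals $(\cA^{(k)})^\vee\subset D(X_k)$ are Lefschetz categories with centers $(\cA^{(k)}_0)^\vee$. Mark the categories built from them with a hat. Then $\widehat\cJ_0=\cJ_0^\vee$, hence $\widehat\cJ_{[a,b]}=(\cJ_{[-b,-a]})^\vee$.

Since $\tP$ is Gorenstein, $\DD F=F^\vee(-E)$ is an involutive anti-equivalence of $D(\tP)$. As $\omega_\beta=\sO((N-1)E)$, Grothendieck duality gives
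\[
\beta_k(\DD F)\simeq(\beta_{N-k}F)^\vee ,
\]
and $\beta_k\DD F\to\beta_{k+1}\DD F$ is dual to $\beta_{N-k-1}F\to\beta_{N-k}F$. Thus $\beta_k\DD F\in\cJ_{[k+1-N,\,k-1]}$ if and only if $\beta_{N-k}F\in\widehat\cJ_{[1-k,\,N-k-1]}$. By \eqref{eq:R} and \eqref{eq:Rn}, we get $\DD\widehat\cR=\cR$ and $\DD\widehat\cR_0=\cR_0$. Applying $\DD$ to the right Lefschetz decomposition of $\widehat\cR$ gives
\[
\cR=\langle(\DD\widehat\cR_{N-2})((2-N)H),\dots,(\DD\widehat\cR_1)(-H),\cR_0\rangle ,
\]
which is a left Lefschetz decomposition with admissible components.

\end{document}
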